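\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{\textbf{Scattering by generic periodic and quasi-periodic open waveguides in the half space}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Helmholtz equation in a half space with a lossless inhomogeneous layer on the boundary. For quasi-periodic layers, well-posedness has been known only under monotonicity or smallness conditions on the refractive index. We show that, in every dimension, it holds on any given compact range of wave numbers for an open and dense set of frequencies and profiles. Hence a generic quasi-periodic waveguide guides no wave and satisfies the limiting absorption principle at every wave number. We also show that a generic periodic layer in the half plane has no bound state in the continuum, so that its diffraction problem is uniquely solvable for all wave numbers and all angles of incidence.
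\end{abstract}

\section{Introduction}
Let $d\ge2$ and $h>0$. We write $x=(x',x_d)$ for points of the half space $\R^d_+:=\R^{d-1}\times(0,\infty)$, and set $W_b:=\R^{d-1}\times(0,b)$ and $\Gamma_b:=\R^{d-1}\times\{b\}$. The waveguide is $W:=W_h$. The refractive index is a real function $n\in L^\infty(W)$, extended by one to $x_d>h$. Given a wave number $k>0$ and $f\in L^2(W)$, we look for $u$, belonging to $H^1(W_b)$ for every $b>0$, such that
\begin{gather}
\Delta u+k^2nu=-f\ \text{ in }\R^d_+,\qquad u=0\ \text{ on }\Gamma_0,\label{1.1}\\
\hat u(\xi,x_d)=\hat u(\xi,h)\,e^{i\beta_k(\xi)(x_d-h)},\qquad x_d>h.\label{1.2}
\end{gather}
Here $\hat u$ is the unitary Fourier transform in $x'$, and $\beta_k(\xi):=\sqrt{k^2-|\xi|^2}$, where square roots are taken in the closed first quadrant. We call the problem \emph{well-posed} if its variational form is boundedly invertible (see Definition \ref{d:wp}). In that case no source excites a wave which travels along $W$ without decay.

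For general layers, well-posedness is known under non-trapping conditions of monotonicity type in $x_d$, or for small contrast \cite{CMT,LR}. Without such conditions it may fail, already for constant $n$. For periodic $n$ in the half plane, Kirsch and Lechleiter \cite{KL} found a radiation condition which accounts for the guided modes, and Furuya \cite{F} extended their theory to local perturbations. These works depend on the Floquet Bloch transform, which has no bounded cell for a quasi-periodic layer. The quasi-periodic results that we know of concern other models: a limiting absorption principle on the line, under conditions on the frequency \cite{AFJ}, and the solvable discrete surface Maryland model \cite{BBP}. To our knowledge it has been open whether a strong, non-monotone quasi-periodic layer typically guides waves, and which radiation condition applies to it.

Let $\T^N:=\R^N/2\pi\Z^N$. For a frequency matrix $A\in\R^{N\times(d-1)}$, a profile $F$ and a phase $\theta\in\T^N$ we consider
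\begin{equation}
n(x)=F(\theta+Ax',x_d),\qquad x\in W.\label{1.3}
\end{equation}
The profiles are taken from a space of the following kind.

\begin{ass}\label{a:X}
$X$ is a Banach space of real functions which is continuously embedded in $C(\T^N;L^\infty(0,h))$ and contains the functions
\begin{equation}
x_d^l\cos(m\cdot\theta),\quad x_d^l\sin(m\cdot\theta),\qquad m\in\Z^N,\ l=0,1,2,\dots\label{1.4}
\end{equation}
The elements of $X$ which are Lipschitz maps from $\T^N$ to $L^\infty(0,h)$ are dense in $X$.
\end{ass}

Examples are $C^r(\T^N\times[0,h])$ for an integer $r\ge0$, and the space of real analytic profiles with a bounded extension to a fixed bounded complex neighbourhood. For a compact interval $I\subset(0,\infty)$, let $\mathcal G_I$ be the set of pairs $(A,F)$ such that \eqref{1.1}--\eqref{1.3} is well-posed for all $k\in I$ and all $\theta\in\T^N$. Our main result is the following.

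\begin{thm}\label{t:main}
Let $N\ge d$ and let Assumption \ref{a:X} hold.
\begin{description}
\item[(a)] For every $I$, the set $\mathcal G_I$ is open and dense in $\R^{N\times(d-1)}\times X$.
\item[(b)] There is a dense $G_\delta$ set of profiles $F\in X$ such that $\{A:(A,F)\in\mathcal G_I\}$ is open and dense for every $I$. For each such $F$ and a dense $G_\delta$ set of matrices $A$, the problem is well-posed for all $k>0$ and all $\theta\in\T^N$.
\end{description}
\end{thm}

The condition $N\ge d$ says that there are more frequencies than horizontal directions. No smallness or monotonicity is required. For the indices in (b) which are bounded below by a positive constant, we obtain the following consequences.

\begin{cor}\label{c:lap}
Let $n\ge n_0>0$, and let \eqref{1.1}--\eqref{1.2} be well-posed for all $k>0$. Let $H:=-n^{-1}\Delta$ in $L^2(\R^d_+,n\,dx)$ with the Dirichlet condition.
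\begin{description}
\item[(a)] For every $k>0$, the $H^1(\R^d_+)$ solution of \eqref{1.1} with $k^2+i\epsilon$ in place of $k^2$ converges in $H^1(W)$, as $\epsilon\to+0$, to the solution of \eqref{1.1}--\eqref{1.2}.
\item[(b)] The spectrum of $H$ is purely absolutely continuous.
\item[(c)] For every $I$ and $b>0$ there is $C>0$ such that for all $g\in L^2(\R^d_+)$
\[
\int_\R\bigl\|e^{-it\sqrt H}\,1_I(\sqrt H)g\bigr\|^2_{L^2(W_b)}\,dt\le C\|g\|^2 .
\]
\end{description}
\end{cor}

The method also answers, generically, the uniqueness question for gratings. Let $d=2$ and let $n$ be $2\pi$-periodic in $x_1$. The diffraction problem for the incident wave $e^{i\alpha x_1-i\beta_k(\alpha)x_2}$, $|\alpha|<k$, is uniquely solvable unless $\alpha$ is an exceptional value (see Definition \ref{d:exc}). This happens in particular when there is a bound state in the continuum. For fixed $\alpha$ it happens at most for a sequence of wave numbers, and examples exist \cite{BS,K}. Limiting absorption at exceptional values is treated in \cite{HKZ}. A count of parameters suggests that such states need symmetry or tuning \cite{Hsu}, and the persistence of a given state has been analysed in \cite{LZ,YL}. The next theorem excludes all of them at once.

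\begin{thm}\label{t:per}
Let $d=2$. Let $Y\subset L^\infty(W)$ be a continuously embedded Banach space of real functions, $2\pi$-periodic in $x_1$, which contains $x_2^l\cos mx_1$ and $x_2^l\sin mx_1$ for all integers $l,m\ge0$. Then every $n$ in a dense $G_\delta$ subset of $Y$ has the following properties.
\begin{description}
\item[(a)] For every $k>0$, there is no exceptional value with $|\alpha|<k$.
\item[(b)] The problem \eqref{1.1}--\eqref{1.2} is well-posed for every $k>1/2$.
\end{description}
\end{thm}

The number $1/2$ cannot be lowered (see Lemma \ref{l:sharp}).

Our starting point is the uniqueness argument of \cite[Section 4]{F}. There the imaginary part of Green's formula removes the propagating Rayleigh coefficients, and a square root estimate controls the periodic operators at the cut-off values. We read the first fact as an overdetermination: a guided mode satisfies one extra equation for each propagating order. When the period is long, these equations outnumber the parameters, and a generic index has no guided mode. The square root estimate lets us count dimensions across the cut-off values. It also makes the Dirichlet-to-Neumann map local enough to pass from long periods to nearby irrational frequencies.

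Some ingredients are adapted from other work. Transversality arguments for eigenfunctions go back to \cite{U}, and their use for embedded eigenvalues to \cite{CdV,AHM}. Localization at a large scale was used in \cite{AMS} to compare nearby frequencies. Periodic approximation combined with Baire's theorem is familiar from limit-periodic operators \cite{Av}.

In Theorem \ref{t:main} the frequencies are allowed to vary. We do not prove that the good matrices have full measure. For a prescribed irrational frequency we obtain good profiles only near periodic ones (see Lemma \ref{l:presc}).

The rest of the paper proceeds as follows. Section 2 gives the variational formulation. Section 3 shows that $\mathcal G_I$ is open. In Section 4 we count the perturbations which make a guided mode radiate, and in Section 5 we deduce uniqueness for almost every periodic perturbation. Section 6 completes the proofs of the results above, and Section 7 contains two examples.

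\section{A variational formulation}
Let $V:=\{u\in H^1(W):u=0\text{ on }\Gamma_0\}$ with the norm $\|u\|_V:=\|\nabla u\|_{L^2(W)}$, and let $V'$ be its antidual. We have $\|u\|_{L^2(W)}\le h\|u\|_V$ and
\begin{equation}
\int(1+|\xi|)\,|\hat u(\xi,h)|^2d\xi\le C\|u\|_V^2.\label{2.1}
\end{equation}
We define $L_{n,k}:V\to V'$ by the form
\begin{equation}
a(u,v):=\int_W\bigl[\nabla u\cdot\nabla\bar v-k^2nu\bar v\bigr]dx-i\int\beta_k(\xi)\,\hat u(\xi,h)\overline{\hat v(\xi,h)}\,d\xi.\label{2.2}
\end{equation}
The problem \eqref{1.1}--\eqref{1.2} is equivalent to $L_{n,k}u=f$ (see \cite{CM,CMT}).

\begin{dfn}\label{d:wp}
The problem is \emph{well-posed} if $L_{n,k}$ is an isomorphism.
\end{dfn}

Since $a(u,v)=a(\bar v,\bar u)$, this holds if and only if $\|L_{n,k}u\|_{V'}\ge c\|u\|_V$ for some $c>0$ and all $u\in V$. Two numbers $\zeta,\zeta'$ in the closed first quadrant satisfy $|\zeta-\zeta'|\le|\zeta+\zeta'|$. Hence
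\begin{equation}
|\sqrt z-\sqrt{z'}|\le|z-z'|^{1/2},\qquad \im z\ge0,\ \im z'\ge0.\label{2.3}
\end{equation}
In particular, $L_{n,k}$ is norm continuous in $(n,k)\in L^\infty(W)\times(0,\infty)$.

Next, let $n$ be periodic with respect to a lattice $\Lambda\subset\R^{d-1}$. We set $\Lambda^*:=\{\gamma:\gamma\cdot\Lambda\subset2\pi\Z\}$ and $C_h:=(\R^{d-1}/\Lambda)\times(0,h)$. Let $V_{per}$ be the space of $u\in H^1(C_h)$ vanishing at $x_d=0$, with the inner product $\langle u,v\rangle:=\int_{C_h}\nabla u\cdot\nabla\bar v\,dx$. We denote by $u_\gamma$, $\gamma\in\Lambda^*$, the coefficients of $u(\cdot,h)$ with respect to the normalized exponentials $e^{i\gamma\cdot x'}$. For $\alpha\in\R^{d-1}$ we put $\nabla_\alpha:=\nabla+i(\alpha,0)$ and define $L_{n,k,\alpha}:V_{per}\to V_{per}$ by
\begin{equation}
\langle L_{n,k,\alpha}u,v\rangle:=\int_{C_h}\bigl[\nabla_\alpha u\cdot\overline{\nabla_\alpha v}-k^2nu\bar v\bigr]dx-i\sum_{\gamma\in\Lambda^*}\beta_k(\alpha+\gamma)\,u_\gamma\overline{v_\gamma}.\label{2.4}
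\end{equation}
Since $\re(-i\beta_k)\ge0$, this form satisfies a G\aa rding inequality. Therefore $L_{n,k,\alpha}$ is a Fredholm operator of index zero.

\begin{dfn}\label{d:exc}
We call $\alpha$ an \emph{exceptional value} if $L_{n,k,\alpha}$ is not injective. An order $\gamma\in\Lambda^*$ is \emph{open} if $|\alpha+\gamma|<k$.
\end{dfn}

The set of exceptional values is invariant under translations by $\Lambda^*$. For $d=2$ the diffraction problem is an equation for $L_{n,k,\alpha}$, so it is uniquely solvable exactly when $\alpha$ is not exceptional.

\begin{lem}\label{l:basic}
Let $n$ be real and $\Lambda$-periodic.
\begin{description}
\item[(i)] If $L_{n,k,\alpha}\psi=0$, then $\psi_\gamma=0$ for every open order $\gamma$.
\item[(ii)] The map $(\alpha,k)\mapsto L_{n,k,\alpha}$ is H\"older continuous with exponent $1/2$ on compact sets. It is Lipschitz on every compact set on which each $\beta_k(\alpha+\gamma)$ vanishes either identically or nowhere. The constants are uniform for bounded $\|n\|_\infty$.
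\item[(iii)] The problem \eqref{1.1}--\eqref{1.2} is well-posed if and only if there is no exceptional value.
\end{description}
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:basic}]
(i) Taking the imaginary part of \eqref{2.4} with $u=v=\psi$, we obtain
\[
\sum_{|\alpha+\gamma|<k}\beta_k(\alpha+\gamma)\,|\psi_\gamma|^2=0 .
\]

(ii) Let $\beta,\beta'$ be the values of $\beta_k(\alpha+\gamma)$ at two points $p,p'$ of the compact set. Then $|\beta^2-\beta'^2|\le C(1+|\gamma|)|p-p'|$. The first claim follows from \eqref{2.3} and the periodic version of \eqref{2.1}. In the second case, the orders which do not vanish identically satisfy $|\beta+\beta'|\ge|\beta|\ge c(1+|\gamma|)$ with $c>0$ independent of $\gamma$. Hence $|\beta-\beta'|\le C|p-p'|$.

(iii) Let $Q$ be a closed cell of $\Lambda^*$. The Floquet Bloch transform
\[
\tilde u_\alpha(x):=|Q|^{-1/2}\sum_{\ell\in\Lambda}u(x'+\ell,x_d)e^{-i\alpha\cdot(x'+\ell)}
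\]
is an isomorphism from $V$ onto $L^2(Q;V_{per})$. We have $(\tilde u_\alpha)_\gamma=\hat u(\alpha+\gamma,h)$, and so $a(u,v)=\int_Q\langle L_{n,k,\alpha}\tilde u_\alpha,\tilde v_\alpha\rangle d\alpha$. Thus $L_{n,k}$ is bounded below if and only if the operators $L_{n,k,\alpha}$ are uniformly bounded below for almost all $\alpha\in Q$. By (ii), the compactness of $Q$ and the Fredholm alternative, this holds if and only if all of them are injective.
\end{proof}

\section{Stability of the well-posedness}
A change of frequency is not a small perturbation in $L^\infty(W)$. The following lemma shows that closeness on large balls is enough.

\begin{lem}\label{l:loc}
For every $c>0$ and $k_1>0$ there exist $R,\delta>0$ with the following property. Let $0<k\le k_1$ and $n\in L^\infty(W)$. Suppose that for each $s\in\R^{d-1}$ there is $n_s\in L^\infty(W)$ such that
\[
\|L_{n_s,k}u\|_{V'}\ge c\|u\|_V\ \text{ for all }u\in V,\qquad |n-n_s|\le\delta\ \text{ where }|x'-s|\le R .
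\]
Then $L_{n,k}$ is an isomorphism.
\end{lem}

We first derive the openness from it.

\begin{thm}\label{t:open}
The set $\mathcal G_I$ is open.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:open}]
Let $(A,F)\in\mathcal G_I$. The operators associated with \eqref{1.3} are norm continuous in $(\theta,k)\in\T^N\times I$, so they have a common lower bound $c>0$. Let $R,\delta$ be given by Lemma \ref{l:loc} with $k_1=\max I$. For another pair $(A',F')$ and $\theta\in\T^N$ we set
\[
n(x):=F'(\theta+A'x',x_d),\qquad n_s(x):=F\bigl(\theta+(A'-A)s+Ax',x_d\bigr).
\]
The first arguments differ by $(A'-A)(x'-s)$. Since $F$ is uniformly continuous in $\theta$, we have $|n-n_s|\le\delta$ for $|x'-s|\le R$ and all $s,\theta$, provided that $(A',F')$ is close to $(A,F)$. Hence $(A',F')\in\mathcal G_I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:loc}]
We write $L:=L_{n,k}$. The constants below depend only on $d$ and $h$.

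\medskip\noindent
{\bf Step 1} (Modulations): Let $E_\eta$ be the multiplication by $e^{i\eta\cdot x'}$. Its norm on $V$ and on $V'$ is at most $C(1+|\eta|)$. The form of $E_{-\eta}LE_\eta$ is \eqref{2.2} with $\nabla_\eta$ in place of $\nabla$ and $\beta_k(\xi+\eta)$ in place of $\beta_k(\xi)$. By \eqref{2.3},
\[
|\beta_k(\xi+\eta)-\beta_k(\xi)|\le\bigl(2|\xi||\eta|+|\eta|^2\bigr)^{1/2}.
\]
Together with \eqref{2.1} this gives $\|E_{-\eta}LE_\eta-L\|\le C(|\eta|^{1/2}+|\eta|^2)$. Therefore
\begin{equation}
\|LE_\eta-E_\eta L\|_{V\to V'}^2\le C(|\eta|+|\eta|^6).\label{3.1}
\end{equation}

\noindent
{\bf Step 2} (Cut-off functions): Fix a real smooth $\chi$, supported in the unit ball of $\R^{d-1}$, with $\int\chi^2=1$. For $R\ge1$ let $\chi_s(x'):=R^{-(d-1)/2}\chi((x'-s)/R)$. Then
\[
\chi_s=(2\pi)^{-(d-1)/2}\int\hat\chi_0(\eta)\,e^{-i\eta\cdot s}E_\eta\,d\eta,\qquad|\hat\chi_0(\eta)|^2=R^{d-1}|\hat\chi(R\eta)|^2 .
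\]
Plancherel's theorem in $s$ and Step 1 yield, for $u\in V$ and $g\in V'$,
\begin{gather}
\int\|(L\chi_s-\chi_sL)u\|_{V'}^2ds=\int|\hat\chi_0(\eta)|^2\|(LE_\eta-E_\eta L)u\|_{V'}^2d\eta\le\frac{C_0^2}{R}\|u\|_V^2,\label{3.2}\\
\int\|\chi_sg\|^2_{V'}ds=\int|\hat\chi_0(\eta)|^2\|E_\eta g\|^2_{V'}d\eta\le C_0^2\|g\|_{V'}^2.\label{3.3}
\end{gather}
Since $\int\chi_s^2\,ds=1$ and $\int\chi_s\nabla\chi_s\,ds=0$, we also have $\int\|\chi_su\|_V^2ds\ge\|u\|_V^2$.

\medskip\noindent
{\bf Step 3} (Conclusion): Put $\delta:=c/(2k_1^2h^2)$. Then $\|(L-L_{n_s,k})\chi_su\|_{V'}\le\frac c2\|\chi_su\|_V$, and hence
\[
\tfrac c2\|\chi_su\|_V\le\|L\chi_su\|_{V'}\le\|\chi_sLu\|_{V'}+\|(L\chi_s-\chi_sL)u\|_{V'} .
\]
Taking the $L^2$ norm in $s$, we get $\frac c2\|u\|_V\le C_0\|Lu\|_{V'}+C_0R^{-1/2}\|u\|_V$. For $R\ge\max\{1,(4C_0/c)^2\}$ the operator $L$ is therefore bounded below, and so it is an isomorphism.
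\end{proof}

\section{Radiation of a guided mode}
In this section $n$ is real and $\Lambda$-periodic, and $\alpha$ is an exceptional value. Let $O$ be the set of open orders and $M$ their number. We set
\[
V_O:=\{u\in V_{per}:u_\gamma=0\text{ for all }\gamma\in O\},\qquad B:=L_{n,k,\alpha}|_{V_O}:V_O\to V_{per}.
\]
Since $V_O$ has codimension $M$, the operator $B$ is Fredholm of index $-M$. By Lemma \ref{l:basic} (i), its kernel $\mathcal N$ is the whole kernel of $L_{n,k,\alpha}$. Hence, with $D:=\dim\mathcal N\ge1$, the space $\mathcal C:=(\operatorname{Ran}B)^\perp$ has complex dimension $M+D$.

Fix $\psi\in\mathcal N\setminus\{0\}$. For a real function $w\in C(\overline{C_h})$ we define $Sw\in\mathcal C$ by
\begin{equation}
\langle Sw,\phi\rangle=\int_{C_h}w\psi\bar\phi\,dx,\qquad\phi\in\mathcal C.\label{4.1}
\end{equation}
This is the first order obstruction to the persistence of $\psi$ under the perturbation $w$ of $n$. We also put
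\begin{equation}
r(\alpha,k):=\begin{cases}2M+1&\text{if }d=2\text{ and }2\alpha\notin\Lambda^*,\\ M+1&\text{otherwise.}\end{cases}\label{4.2}
\end{equation}

\begin{lem}\label{l:rank}
Let $\mathcal W$ be a dense subspace of the real continuous functions on $\overline{C_h}$. Then $\dim_\R S(\mathcal W)\ge r(\alpha,k)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:rank}]
We use the unique continuation principle: a solution of $\Delta u+k^2nu=0$ in $W$ which vanishes on an open subset vanishes identically (see \cite[Theorem 17.2.6]{Ho}). Extending by zero, we see that the same holds if its Cauchy data vanish on an open subset of $\Gamma_0$.

Let $\phi\in\mathcal C$. Since $C_0^\infty(C_h)\subset V_O$ and $n$ is real, both
\[
U:=e^{i\alpha\cdot x'}\psi\qquad\text{and}\qquad\Phi:=e^{i\alpha\cdot x'}\phi
\]
solve this equation and vanish on $\Gamma_0$. By elliptic regularity they are $C^1$ up to $\Gamma_0$. The orthogonal complement of $S(\mathcal W)$ in $\mathcal C$, with respect to $\re\langle\cdot,\cdot\rangle$, is
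\[
Z:=\{\phi\in\mathcal C:\re(\psi\bar\phi)=0\text{ in }C_h\}.
\]
Thus $\dim_\R S(\mathcal W)=2(M+D)-\dim_\R Z$.

\medskip\noindent
{\bf Step 1} (The general case): If $\phi\in Z\cap iZ$, then $\psi\bar\phi=0$. So $\phi$ vanishes on the open set where $\psi\ne0$, and hence $\phi=0$. It follows that $\dim_\R Z\le M+D$, and $\dim_\R S(\mathcal W)\ge M+D\ge M+1$.

\medskip\noindent
{\bf Step 2} (The case $d=2$, $2\alpha\notin\Lambda^*$): It suffices to show that $Z\subset i\R\psi$, since then $\dim_\R S(\mathcal W)\ge2(M+D)-1\ge2M+1$. Let $\phi\in Z$. For $y\in\R^3$ with $0<|y|<h$ we define
\[
v(x_1,y):=\frac{U(x_1,|y|)}{|y|},\qquad\varphi(x_1,y):=\frac{\Phi(x_1,|y|)}{|y|}.
\]
These functions are bounded near $y=0$, and for $y\ne0$ they solve the equation $\Delta v+k^2n(x_1,|y|)v=0$ in four variables. A line in $\R^4$ is removable for bounded solutions. Hence $v,\varphi\in W^{2,q}_{loc}$ for every $q<\infty$, and they are $C^1$ across $y=0$. Since they are radial in $y$, their $y$-gradients vanish at $y=0$. Moreover $v(x_1,0)=\partial_2U(x_1,0)$ and $\varphi(x_1,0)=\partial_2\Phi(x_1,0)$.

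By unique continuation there is an interval $J$ on which $v(\cdot,0)$ has no zero. Since $\re(v\bar\varphi)=0$, we can write $\varphi=i\rho v$ near $J\times\{0\}$ with a real function $\rho\in W^{2,q}_{loc}\cap C^1$. The equations for $v$ and $\varphi$ give $2\nabla v\cdot\nabla\rho+v\Delta\rho=0$. Multiplying by $\bar v$ and taking the imaginary part, we obtain $\im(\bar v\nabla v)\cdot\nabla\rho=0$. By continuity this holds at every point, so that
\begin{equation}
\im(\bar v\,\partial_1v)\,\partial_1\rho=0\qquad\text{on }J\times\{0\}.\label{4.3}
\end{equation}

Suppose that the first factor vanishes on all of $J$. Then $v(\cdot,0)$ has a constant argument $\tau$ on $J$. The solution $\im(e^{-i\tau}U)$ has zero Cauchy data on $J$, so $e^{-i\tau}U$ is real. Since $U(x_1+\ell,x_2)=e^{i\alpha\ell}U(x)$ for $\ell\in\Lambda$, we get $e^{i\alpha\ell}=\pm1$. This contradicts $2\alpha\notin\Lambda^*$.

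Therefore the first factor has no zero on some subinterval. By \eqref{4.3}, $\rho(\cdot,0)$ equals a real constant $\rho_0$ there. Then $\Phi-i\rho_0U$ has zero Cauchy data on this subinterval, and we conclude that $\phi=i\rho_0\psi$.
\end{proof}

\section{Uniqueness for almost every perturbation}
We fix the lattice $\Lambda$ and a compact set $P\subset\R^\nu$ of parameters. Let $T:=[-1,1]^{\mathbb N}$ carry the product topology and the product of the normalized Lebesgue measures. Suppose that $\alpha_p\in\R^{d-1}$, $k_p>0$ and real functions $n_p\in L^\infty(C_h)$, $e_{j,p}\in C(\overline{C_h})$ depend continuously on $p\in P$, and that $\sum_j\sup_p\|e_{j,p}\|_\infty<\infty$. For $(p,t)\in P\times T$, let $L(p,t)$ be the operator \eqref{2.4} with
\[
\alpha=\alpha_p,\qquad k=k_p,\qquad n=n_p+\sum_jt_je_{j,p}.
\]

\begin{lem}\label{l:ae}
Let $0<\sigma\le1$, and assume the following.
\begin{description}
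\item[(i)] For each $p$, the span of $\{e_{j,p}\}_j$ is dense in the real continuous functions on $\overline{C_h}$.
\item[(ii)] $\|L(p,t)-L(p',t)\|\le C|p-p'|^\sigma$ for all $p,p'\in P$ and $t\in T$.
\item[(iii)] $r(\alpha_p,k_p)>\nu/\sigma$ for all $p\in P$.
\end{description}
Then, for almost every $t\in T$, the operator $L(p,t)$ is invertible for all $p\in P$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:ae}]
For $D\ge1$ let $\Sigma_D$ be the set of $(p,t)$ with $\dim\ker L(p,t)=D$. The Fredholm operators $L(p,t)$ are norm continuous, so the dimension of the kernel is upper semicontinuous. Thus $\Sigma_D$ is the difference of two compact sets in a metric space, and it is $\sigma$-compact.

Since $P\times T$ has a countable base, it suffices to prove the following: every $(p_0,t_0)\in\Sigma_D$ has a closed neighbourhood $\mathcal U$ such that the projection of $\mathcal U\cap\Sigma_D$ to $T$ is a null set. This projection is $\sigma$-compact, hence measurable.

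Let $O$, $\mathcal N$, $\mathcal C$, $\psi$, $S$ and $r$ be the objects of Section 4 at $(p_0,t_0)$. We set $B(p,t):=L(p,t)|_{V_O}$ and $B_0:=B(p_0,t_0)$. The orders in $O$ remain open for $p$ near $p_0$. For such $p$, Lemma \ref{l:basic} (i) gives $\ker B(p,t)=\ker L(p,t)$.

\medskip\noindent
{\bf Step 1} (Reduction to $\mathcal C$): Let $\Pi$ be the orthogonal projection onto $\mathcal C$, and let $\mathcal N^\perp$ be the orthogonal complement of $\mathcal N$ in $V_O$. For every bounded operator $B:V_O\to V_{per}$ close to $B_0$, the map $(1-\Pi)B:\mathcal N^\perp\to\mathcal C^\perp$ is an isomorphism. Hence there is a unique $\psi(B)\in\psi+\mathcal N^\perp$ with $(1-\Pi)B\psi(B)=0$. It is analytic in $B$, and $\psi(B_0)=\psi$. Put $g(B):=\Pi B\psi(B)$. Since $\Pi B_0=0$, the derivative of $g$ at $B_0$ is the map $\dot B\mapsto\Pi\dot B\psi$.

Such a $B$ is injective on $\mathcal N^\perp$, so the orthogonal projection from $\ker B$ to $\mathcal N$ is injective. If $\dim\ker B=D$, it is also onto. Then $\ker B$ meets $\psi+\mathcal N^\perp$, necessarily at $\psi(B)$, and so $g(B)=0$. The derivative of $g$ is continuous. Consequently, for each $\epsilon>0$,
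\begin{equation}
\|\Pi(B-B')\psi\|\le\epsilon\|B-B'\|\label{5.1}
\end{equation}
whenever $B$ and $B'$ are sufficiently close to $B_0$ and both have kernels of dimension $D$.

\medskip\noindent
{\bf Step 2} (A H\"older estimate): By (i) and Lemma \ref{l:rank}, there is a set $J$ of $r$ indices such that the vectors $Se_{j,p_0}$, $j\in J$, are linearly independent over $\R$. We write $t_J:=(t_j)_{j\in J}\in\R^r$. Let $t,t'\in T$ agree outside $J$. Then
\[
\langle(B(p,t)-B(p,t'))u,v\rangle=-k_p^2\sum_{j\in J}(t_j-t'_j)\int_{C_h}e_{j,p}\,u\bar v\,dx .
\]
By \eqref{4.1} and continuity in $p$, there are $c_1,C_1>0$ such that, for $p$ near $p_0$,
\[
\|\Pi(B(p,t)-B(p,t'))\psi\|\ge c_1|t_J-t'_J|,\qquad\|B(p,t)-B(p,t')\|\le C_1|t_J-t'_J| .
\]
We take $\epsilon:=c_1/(2C_1)$ and choose $\mathcal U$ so small that these bounds and \eqref{5.1} apply. Let $(p,t)$ and $(p',t')$ belong to $\mathcal U\cap\Sigma_D$. From \eqref{5.1} with $B=B(p,t)$, $B'=B(p',t')$, and from (ii), we obtain
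\[
c_1|t_J-t'_J|\le\epsilon C_1|t_J-t'_J|+C|p-p'|^\sigma .
\]
Therefore
\begin{equation}
|t_J-t'_J|\le C|p-p'|^\sigma.\label{5.2}
\end{equation}

\noindent
{\bf Step 3} (Measure): Fix the coordinates $t_j$ with $j\notin J$. By \eqref{5.2}, the vectors $t_J$ which occur in $\mathcal U\cap\Sigma_D$ form the image of a subset of $\R^\nu$ under a H\"older map with exponent $\sigma$. This image has Hausdorff dimension at most $\nu/\sigma$, which is less than $r$ by (iii). Hence it is a null set in $\R^r$. By Fubini's theorem, the projection of $\mathcal U\cap\Sigma_D$ is a null set in $T$.
\end{proof}

\section{Well-posedness and limiting absorption}
We now apply Lemma \ref{l:ae}, first to long periods and then to a fixed period. Let $k_0:=\min I$. We say that a matrix $A$ is \emph{$I$-fine} if its entries are rational, its rank is $d-1$, and every open ball of radius $k_0$ in $\R^{d-1}$ contains at least $2(d+N)$ points of the lattice $A^\top\Z^N$.

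\begin{lem}\label{l:fine}
Let $N\ge d$ and let Assumption \ref{a:X} hold.
\begin{description}
\item[(i)] The $I$-fine matrices are dense in $\R^{N\times(d-1)}$.
\item[(ii)] If $A$ is $I$-fine, then $\{F:(A,F)\in\mathcal G_I\}$ is dense in $X$.
\end{description}
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:fine}]
(i) Since $N>d-1$, almost every matrix $A_0$ is injective and has no nonzero integer vector in its range. By Kronecker's theorem, $A_0^\top\Z^N$ is then dense in $\R^{d-1}$. Given $\rho>0$, we choose $m_1,\dots,m_{d-1}\in\Z^N$ such that the vectors $A_0^\top m_j$ are linearly independent and shorter than $\rho$. The same holds for every rational $A$ close to $A_0$. The lattice $A^\top\Z^N$ then meets every ball of radius $d\rho$. For small $\rho$, a ball of radius $k_0$ contains $2(d+N)$ disjoint balls of radius $d\rho$, so $A$ is $I$-fine.

(ii) Let $\epsilon>0$ and $F\in X$. By Assumption \ref{a:X} we may suppose that $F$ is Lipschitz in $\theta$. Let $e_1,e_2,\dots$ be positive multiples of the functions \eqref{1.4}, chosen so that $\sum_j(\|e_j\|_X+\|e_j\|_{C^1})<\epsilon$.

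Let $\Lambda$ be the lattice with $\Lambda^*=A^\top\Z^N$. All indices \eqref{1.3} are $\Lambda$-periodic. With a closed cell $Q$ of $\Lambda^*$ we take
\[
p=(\alpha,k,\theta)\in P:=Q\times I\times[0,2\pi]^N\subset\R^{d+N},
\]
\[
n_p(x):=F(\theta+Ax',x_d),\qquad e_{j,p}(x):=e_j(\theta+Ax',x_d).
\]
For each $\theta$, the $e_{j,p}$ span all products of a real $\Lambda$-periodic trigonometric polynomial and a polynomial in $x_d$. This gives condition (i) of Lemma \ref{l:ae}. Condition (ii) holds with $\sigma=1/2$, by Lemma \ref{l:basic} (ii) and the Lipschitz continuity in $\theta$. At least $2(d+N)$ orders are open at every $p$, so condition (iii) holds with $\nu=d+N$.

Hence there is $t\in T$ such that $F':=F+\sum_jt_je_j$ has no exceptional value for any $k\in I$ and any $\theta$. We have $\|F'-F\|_X<\epsilon$, and Lemma \ref{l:basic} (iii) shows that $(A,F')\in\mathcal G_I$.
\end{proof}

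\begin{proof}[Proof of Theorem \ref{t:main}]
Part (a) follows from Theorem \ref{t:open} and Lemma \ref{l:fine}. For (b), put $I_l:=[1/l,l]$, $l\ge2$. Let $X^*$ be the intersection of the sets $\{F:(A,F)\in\mathcal G_{I_l}\}$ over all $l$ and all $I_l$-fine $A$. These are countably many open dense sets, so $X^*$ is a dense $G_\delta$ set by Baire's theorem.

For $F\in X^*$, the set $\{A:(A,F)\in\mathcal G_I\}$ is open by Theorem \ref{t:open}. It contains every $I_l$-fine matrix when $I\subset I_l$, so it is dense. Intersecting these sets over $I=I_l$ gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:per}]
Here $\Lambda^*=\Z$. Let $\Omega:=\{(\alpha,k):|\alpha|<k\}$. At every point of $\Omega$ the order $0$ is open, so $M\ge1$. Consider the countably many lines
\[
\alpha=m/2,\qquad k=\alpha+m,\qquad k=-(\alpha+m),\qquad m\in\Z .
\]
The region $\Omega$ is a countable union of compact sets of the following two kinds.
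\begin{enumerate}
\item Sets which meet none of the lines. On them no $\beta_k(\alpha+m)$ vanishes, and $r\ge3$ by \eqref{4.2}. We take $\nu=2$.
\item Single points, and segments of one line which meet no other line. On them each $\beta_k(\alpha+m)$ vanishes identically or nowhere, and $r\ge2$. We parametrize them affinely and take $\nu=1$.
\end{enumerate}
Let $n\in Y$ and $\epsilon>0$. Let $e_j$ be positive multiples of the functions listed in the theorem, with $\sum_j\|e_j\|_Y<\epsilon$. By Lemma \ref{l:basic} (ii), Lemma \ref{l:ae} applies with $\sigma=1$ to each of the compact sets above. Thus, for almost every $t$, the index $n+\sum_jt_je_j$ has property (a). So the indices with property (a) are dense.

Invertibility of $L_{n,k,\alpha}$ for all $(\alpha,k)$ in a fixed compact subset of $\Omega$ is an open condition on $n$. Hence these indices form a $G_\delta$ set.

Finally, let $k>1/2$. Every real $\alpha$ is congruent modulo $\Z$ to a number of modulus at most $1/2<k$. Therefore (a) excludes all exceptional values, and (b) follows from Lemma \ref{l:basic} (iii).
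\end{proof}

\begin{proof}[Proof of Corollary \ref{c:lap}]
For $\im z\ge0$, let $L(z)$ be defined by \eqref{2.2} with $z$ in place of $k^2$. For $\im z>0$, let $G(z):=(-\Delta-zn)^{-1}$ with the Dirichlet condition. If $f\in L^2(W)$, then $u=G(z)f$ satisfies \eqref{1.2} with $\sqrt{z-|\xi|^2}$ in place of $\beta_k(\xi)$. Hence its restriction to $W$ solves $L(z)u=f$. By \eqref{2.3}, $L(z)$ is norm continuous in the closed upper half plane. So $L(z)^{-1}$ exists and is continuous near each point $k^2>0$. This proves (a).

Let $b\ge h$, and let $1_b$ be the characteristic function of $W_b$. Let $G_0(z)$ be the operator $G(z)$ for $n=1$. After the Fourier transform in $x'$, its kernel is
\[
\beta^{-1}\sin\bigl(\beta\min\{x_d,y_d\}\bigr)\,e^{i\beta\max\{x_d,y_d\}},\qquad\beta=\sqrt{z-|\xi|^2}.
\]
The modulus of this kernel is at most $\min\{x_d,y_d\}$, so $\|1_bG_0(z)1_b\|\le b^2$. With $q:=z(n-1)$, which is supported in $\overline W$, we have
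\[
G=G_0+G_0qG_0+G_0qGqG_0 .
\]
Since $(H-z)^{-1}=G(z)n$, it follows that $1_b(H-z)^{-1}1_b$ is bounded uniformly for $\re z$ in a compact subset of $(0,\infty)$ and small $\im z>0$. By Stone's formula,
\begin{equation}
\|1_b\,1_J(\sqrt H)\|^2\le C|J|\qquad\text{for all Borel sets }J\subset I.\label{6.1}
\end{equation}
The functions supported in some $W_b$ are dense, and $0$ is not an eigenvalue of $H\ge0$. Hence \eqref{6.1} gives (b). By Kato's theorem \cite[Theorem XIII.25]{RS}, \eqref{6.1} also means that $1_b1_I(\sqrt H)$ is $\sqrt H$-smooth, which is (c).
\end{proof}

\section{Examples}
Let $d=2$. The first example shows that the threshold in Theorem \ref{t:per} (b) is optimal.

\begin{lem}\label{l:sharp}
Let $0<k<1/2$. Then \eqref{1.1}--\eqref{1.2} fails to be well-posed for all $n$ in a nonempty open subset of $Y$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:sharp}]
Put $\lambda:=(\pi/2h)^2$ and choose a constant $c$ with $k^2<k^2c-\lambda<1/4$. For $\alpha\in[k,1/2]$ no order is open, so $L_{n,k,\alpha}$ is self-adjoint. Let $\mu(n,\alpha)$ be the bottom of its spectrum, which is continuous in $(n,\alpha)$.

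For $n=c$ and $\alpha=k$, the function $u=\sin(\pi x_2/2h)$ gives
\[
\langle L_{c,k,k}u,u\rangle=(\lambda+k^2-k^2c)\|u\|^2_{L^2}<0 .
\]
For $\alpha=1/2$ and every $u\in V_{per}$ we have $\langle L_{c,k,1/2}u,u\rangle\ge(\lambda+\frac14-k^2c)\|u\|_{L^2}^2$. Together with the G\aa rding inequality this gives $\mu(c,1/2)>0$.

Hence $\mu(n,k)<0<\mu(n,1/2)$ for all $n$ close to $c$, and $\mu(n,\alpha)=0$ for some $\alpha\in(k,1/2)$. This $\alpha$ is exceptional by the Fredholm alternative, and Lemma \ref{l:basic} (iii) applies.
\end{proof}

The second example shows that the guided modes of a periodic waveguide can be removed by a small perturbation with any prescribed incommensurate frequency.

\begin{lem}\label{l:presc}
Let $\omega$ be irrational, let $F_0\in C(\T^1\times[0,h])$ be real, and let $\epsilon>0$. For every $I$ there is $F\in C(\T^2\times[0,h])$ such that
\[
|F(\theta_1,\theta_2,x_2)-F_0(\theta_1,x_2)|<\epsilon\qquad\text{and}\qquad\bigl((1,\omega)^\top,F\bigr)\in\mathcal G_I .
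\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:presc}]
We take $X=C(\T^2\times[0,h])$. For a large integer $l$, the matrix $(1,1/l)^\top$ is $I$-fine. By Lemma \ref{l:fine} (ii), there is $F_1$ with $\|F_1-F_0\|_\infty<\epsilon$ and $((1,1/l)^\top,F_1)\in\mathcal G_I$. By Theorem \ref{t:open}, we may replace $1/l$ by any sufficiently close number, in particular by one of the form $m_1+m_2\omega$ with integers $m_1,m_2$. We set
\[
F(\theta_1,\theta_2,x_2):=F_1(\theta_1,m_1\theta_1+m_2\theta_2,x_2).
\]
Every index \eqref{1.3} of the pair $((1,\omega)^\top,F)$ is an index of the pair $((1,m_1+m_2\omega)^\top,F_1)$. Hence $F$ has the required properties.
\end{proof}

\end{document}
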